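# Strong duality for blow-ups of $\mathbb P^n$ at any number of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brambilla, Dumitrescu, Postinghel and Santana Sánchez proved that the cone of divisors ample in codimension $k$ is dual to the cone of $k$-moving curves on those blow-ups of $\mathbb P^n$ at general points that are Mori dream spaces. We prove this duality for any number of very general points, on the half-space where the anticanonical curve class is nonnegative. For Mori dream spaces this half-space contains the whole effective cone. We also determine the birational models and the stable base loci for any number of points. For $\mathbb P^3$ blown up at eight points and $\mathbb P^5$ blown up at nine points, the duality holds without restriction, on every small modification.

## 1. Introduction

We work over $\mathbb C$. Let $Y$ be a $\mathbb Q$-factorial projective variety of dimension $n$ with $h^1(\mathcal O_Y)=0$, and let $0\le k\le n-1$.

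- $\mathcal D_k(Y)$ is the closed cone generated by the effective divisors $D$ whose stable base locus $\mathbb B(D)$ has dimension less than $n-k$.
- $\mathcal C_k(Y)$ is the closed cone generated by the irreducible curves that move in a family sweeping out a subvariety of dimension at least $n-k$.

One always has $\mathcal D_k\subseteq\mathcal C_k^\vee$. Equality holds for $k=n-1$ by Kleiman's theorem and for $k=0$ by [BDPP]. Equality for all $k$ is called *strong duality*.

Let $X=X^n_s$ be the blow-up of $\mathbb P^n$ at points $p_1,\dots,p_s$, where $n\ge2$ and $s\ge n+1$. In the usual bases we write
$$D=dH-\sum m_iE_i,\qquad c=\delta h-\sum\mu_ie_i,\qquad D\cdot c=d\delta-\sum m_i\mu_i .$$
The *anticanonical curve class* and its half-space are
$$F=(n+1)h-\sum_{i=1}^s e_i,\qquad F^+=\{D: D\cdot F\ge0\}.$$
In [BDPS2] and [ACKM], $F^+$ is called the negative part, or the part $K\le0$.

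### Known results

Payne [P] and Choi [C] proved a weak duality, which uses curves on all small modifications, for toric varieties and for Mori dream spaces. Strong duality can fail for toric threefolds [P], and it is not preserved by flops [BDPS1, §4.1].

The paper [BDPS1] proves that the cones $\mathcal D_k$ of a Mori dream space are rational polyhedral. It also proves strong duality for $X^n_s$ when this is a Mori dream space, that is, when $s<(n+1)^2/(n-1)$ [M, CT]. Its Example 3.5 asks which of $\mathcal D_1,\mathcal D_2,\mathcal D_3$ are polyhedral for $X^5_9$.

The sequel [BDPS2] shows, for all $s$, that certain Cremona images of linear spans, the *Weyl planes*, occur in stable base loci. It conjectures that they determine the stable base locus and Mori chamber decompositions of $X^3_8$ and $X^5_9$ (Conjecture 7.7). It asks the same for every $X^n_s$ inside $F^+$ (Question 7.9).

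Stenger and Xie [SX] determined the effective and movable cones of $X^3_8$. The strongest result I know beyond Mori dream spaces is due to Araujo, Castravet, Kaur and Martinelli [ACKM, Theorem 1.7]. For $s=n+4$, they show that $\overline{\mathrm{Eff}}(X)\cap F^+$ is the closed cone spanned by the Weyl orbit of $E_1$, and they decompose $\overline{\mathrm{Mov}}(X)\cap F^+$ into nef cones of smooth small modifications. Their method uses a Gale dual surface, and they leave $s>n+4$ open. The case $n=2$ is classical and goes back to Nagata [N].

### New results

Put $N=\{1,\dots,n+1\}$, $\alpha=H-\sum_{i\in N}E_i$ and $\alpha^\vee=(n-1)h-\sum_{i\in N}e_i$. The Weyl group $W$ is generated by the permutations of the indices and the Cremona involution
$$s_0D=D+(D\cdot\alpha^\vee)\alpha,\qquad s_0c=c+(\alpha\cdot c)\alpha^\vee .$$
It fixes $F$ and $K=K_X$. The points are *Cremona general* if any $n+1$ of them are independent, and this remains true after any sequence of standard Cremona transformations centred at $n+1$ of them. Very general points are Cremona general.

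Let $\mathcal E=W\cdot E_s$ be the set of *Weyl divisors*, and let $\Omega$ be the interior of the convex cone they span. For $0\le r\le n-1$ put
$$c_I=(|I|-1)h-\sum_{i\in I}e_i,\qquad \mathcal W_r=W\cdot c_{\{1,\dots,r+1\}},\qquad \mathcal W=\bigcup_r\mathcal W_r .$$
The *walls* are the sets $c^\perp\cap\Omega$ with $c\in\mathcal W$. The *chambers* are the connected components of their complement in $\Omega$. These objects do not depend on the points.

A *standard flip of type $r$* blows up a $\mathbb P^r$ with normal bundle $\mathcal O(-1)^{n-r}$ and contracts the exceptional divisor $\mathbb P^r\times\mathbb P^{n-1-r}$ onto its second factor. For $r=0$ this is the blow-up of a point, and for $r=n-1$ it is the inverse operation.

**Theorem A.** *Let $n\ge 2$ and $s\ge n+1$ be arbitrary, and let the points be Cremona general.*

1. *The walls are locally finite in $\Omega$. For each chamber $\Sigma$ there is a birational contraction $X\dashrightarrow Y_\Sigma$ to a smooth projective variety. Every rational $D\in\overline\Sigma\cap\Omega$ has the same section ring on $X$ and on $Y_\Sigma$. It is semiample on $Y_\Sigma$, and ample if $D\in\Sigma$.*
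2. *Crossing the wall of $c\in\mathcal W_r$ from its positive to its negative side is a standard flip of type $r$.*
3. *The cone $\overline{\mathrm{Mov}}(X)\cap F^+$ is cut out by the classes $F$, $W\cdot(h-e_1)$ and $W\cdot e_1$, and it lies in $\overline\Omega$. Each of its classes with $D\cdot F>0$ is nef on some $Y_\Sigma$ that is a small modification of $X$.*
4. *Every extremal ray of $\overline{\mathrm{Eff}}(X)$ on which $F$ is positive is spanned by a Weyl divisor.*

Call $\Sigma$ *small* if $Y=Y_\Sigma$ is a small modification of $X$. This includes $Y=X$. Let $\mathcal W_r(Y)$ be the set of classes in $\mathcal W_r$ that are positive on $\Sigma$, and put $\mathcal W(Y)=\bigcup_r\mathcal W_r(Y)$.

**Theorem B.** *Let $n\ge2$ and $s\ge n+1$ be arbitrary, and let the points be very general. Let $Y=Y_\Sigma$ with $\Sigma$ small.*

1. *For each $c\in\mathcal W_r(Y)$ there is an irreducible $r$-dimensional subvariety $\Pi_c\subset Y$ swept out by smooth rational curves of class $c$ with normal bundle $\mathcal O(1)^{r-1}\oplus\mathcal O(-1)^{n-r}$.*
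2. *For rational $D\in\Omega$, the stable base locus of $D$ on $Y$ is the union of the finitely many $\Pi_c$ with $D\cdot c<0$. It contains no other $\Pi_c$.*
3. *For $1\le k\le n-1$,*
$$\mathcal D_k(Y)\cap F^+=\mathcal C_k(Y)^\vee\cap F^+ .$$
*This cone is cut out by $F$, $W\cdot(h-e_1)$ and the sets $\mathcal W_r(Y)$ with $r\ge n-k$.*

**Theorem C.** *Let the points be very general, and let $1\le r\le n-1$.*

1. *If $s\le(n+1)^2/(n-1)$, strong duality holds on every small $\mathbb Q$-factorial modification of $X^n_s$. This includes $X^3_8$ and $X^5_9$.*
2. *If $r(s-n-1)\le n+1$, then $\mathcal D_{n-r}(X)=\mathcal C_{n-r}(X)^\vee$, and this cone lies in $F^+$.*
3. *If $2r\le n-1$, then for every $s$*
$$\mathcal D_{n-r}(X)\cap F^+=\Big\{D\in F^+:\ 0\le m_i\le d,\ \ \sum_{i\in I}m_i\le rd\ \text{ whenever }|I|=r+1\Big\}.$$
4. *On $X^5_9$ the cone $\mathcal D_3=\{0\le m_i\le d,\ m_i+m_j+m_l\le2d\}$, with $i,j,l$ distinct, is rational polyhedral. The cones $\mathcal D_1$ and $\mathcal D_2$ are not polyhedral.*

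Theorem B(3) extends the duality theorem of [BDPS1] to all $s$ and to all the small models above. Theorem A gives for all $s$ the chamber structure that [ACKM] gives for $s=n+4$. Theorem C(4) answers the question of [BDPS1].

By Theorems A and B, the Weyl, Mori and stable base locus decompositions agree on $\Omega$. For $X^3_8$ and $X^5_9$, the cone $\Omega$ is the whole big cone (Remark 7.2), so this proves the conjecture of [BDPS2] for big classes. I do not determine the part of $\mathcal D_k$ outside $F^+$ when that part is nonempty.

### Method

The Cox ring of $X$ is usually not finitely generated. We show that variation of GIT quotients can nevertheless be carried out on a union of explicit toric charts indexed by $W$. The framework is that of Thaddeus [T] and Hu–Keel [HK], with the orbit cones of Berchtold–Hausen [BH].

Strong duality needs more: a general line in each flipped $\mathbb P^r$ must survive all the flips leading back to $Y$. We prove this by placing the points on an elliptic curve. There the action of $W$ becomes linear, as observed in [KMNOY] and [ET]. We then use a dimension count modelled on broken trajectories in Morse theory.

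## 2. Numerical preliminaries

From now on the points are Cremona general. We use the following standard fact [M]. For every $w\in W$ there is an isomorphism in codimension one from $X$ to a blow-up $X_w$ of $\mathbb P^n$ at Cremona general points, whose standard basis corresponds to $wH,wE_1,\dots,wE_s$. It has three consequences.

- Each $E\in\mathcal E$ is the class of a prime divisor with $h^0=1$. We denote its section by $y_E$.
- The classes $wh$ and $w(h-e_i)$ are nonnegative on effective divisors.
- An effective divisor $D$ contains $wE_i$ with multiplicity at least $-D\cdot we_i$.

For $I\subset N$ we have $\alpha\cdot c_I=-1$ and $s_0c_I=-c_{N\setminus I}$. Hence $-\mathcal W_r=\mathcal W_{n-1-r}$ and $\mathcal W_{n-1}=W\cdot e_1$. Every $c\in\mathcal W_r$ is primitive and satisfies
$$\delta=r+(n-1)t,\qquad \sum\mu_i=r+1+(n+1)t\quad\text{for some }t\in\mathbb Z. \tag{2.1}$$
Indeed, $t=0$ for $c_I$, and $s_0$ adds $\alpha\cdot c$ to $t$. In particular $-K\cdot c=2r+1-n$, so $c$ determines $r$.

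The form $q(c)=\delta^2/(n-1)-\sum\mu_i^2$ is $W$-invariant and has signature $(1,s)$. Put $D^\#=(n-1)dh-\sum m_ie_i$. Then $D\cdot c=q(D^\#,c)$, $(wE_i)^\#=we_i$ and $(-K)^\#=(n-1)F$. The signature gives:

**(L)** If $\eta\neq0$, $q(\eta)=q(\eta,\xi)=0$ and $q(\xi)\ge0$, then $\xi\in\mathbb R\eta$.

Fix a norm on $N_1(X)_{\mathbb R}$. A *limit direction* of a set of lattice points is a limit of vectors $\xi_i/|\xi_i|$, with the $\xi_i$ distinct members of the set. On a finite union of $W$-orbits, $q$ and $q(\cdot,F)$ are bounded. So every limit direction $\eta$ of such a union satisfies
$$q(\eta)=q(\eta,F)=0. \tag{2.2}$$

For $n+1\le j\le s$ put $F_j=(n+1)h-e_1-\dots-e_j$.

**Lemma 2.1.** *The cone $\Omega$ contains an ample class. The classes $wh$, $w(h-e_i)$ and $wF_j$ are positive on $\Omega$. The walls are locally finite in $\Omega$.*

*Proof.* For small $\varepsilon>0$, the ample class $H-\varepsilon\sum E_i$ is a combination, with positive coefficients, of all the $E_i$ and all the classes of hyperplanes through $n$ of the points. So it lies in $\Omega$.

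For $E\in\mathcal E$ we have $E\cdot F_j=1+\sum_{i>j}E\cdot e_i\ge0$, because $E\cdot e_i\ge0$ unless $E=E_i$. A nonzero linear form that is nonnegative on $\mathcal E$ is positive on $\Omega$. This proves the second assertion.

Suppose that distinct classes $w_ic_I$ vanish at points converging to $D\in\Omega$. After passing to a subsequence, they have a limit direction $\eta$, and $w_ih/|w_ih|$ converges to some $\xi$. Then $D\cdot\eta=0$. Since $\xi$ is nonzero and nonnegative on $\mathcal E$, we have $D\cdot\xi>0$. But $q(w_ih,w_ic_I)$ is constant, so $q(\xi,\eta)=0$. Also $q(\xi)\ge0$. This contradicts (L). ∎

Let $W_j\subset W$ be generated by $s_0$ and the permutations of $\{1,\dots,j\}$, and put $\mathcal E_j=W_j\cdot E_j$. The group $W_j$ fixes $F_j$ and the $E_i$ with $i>j$. The class $F_j$ has degree $1$ on $\mathcal E_j$ and degree $0$ on these $E_i$. Note that $\mathcal E_{n+1}=\{E_i,\ \alpha+E_i: i\in N\}$.

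Call a subset $\mathcal M\subset\mathcal E$ *full* if the following holds for all $u\in W$ and $n+2\le j\le s$: if $uE_i\in\mathcal M$ for all $i>j$, then $\mathcal M\cap u\mathcal E_j\ne\emptyset$. The set $\mathcal E$ itself is full.

**Lemma 2.2 (reduction).** *Let $\mathcal M$ be full, $\phi:\mathcal M\to\mathbb Z$ a function, $u\in W$ and $n+1\le j\le s$. Assume that $\phi\ge0$ on $\mathcal M\cap u\mathcal E_j$, and that $uE_i\in\mathcal M$ and $\phi(uE_i)=0$ for $i>j$. Then there are $w\in uW_j$ and $\gamma=\sum_{l=n+2}^jt_l\,wF_l$, with integers $t_l\ge0$, such that*

- *$wE_i\in\mathcal M$ and $\phi(wE_i)=wE_i\cdot\gamma$ for all $i\ge n+2$;*
- *$\phi(E)\ge E\cdot\gamma$ for all $E\in\mathcal M\cap w\mathcal E_{n+1}$.*

*Proof.* We use induction on $j$. For $j=n+1$ take $w=u$ and $\gamma=0$. Otherwise let $t_j$ be the minimum of $\phi$ on the nonempty set $\mathcal M\cap u\mathcal E_j$. It is attained at $u'E_j$ for some $u'\in uW_j$. The function $\phi'(E)=\phi(E)-t_j\,E\cdot uF_j$ satisfies the hypotheses for $(u',j-1)$. Apply the induction hypothesis to it, and note that $wF_j=uF_j$ for every $w\in uW_j$. ∎

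## 3. Toric charts and orbit cones

Let $R=\bigoplus_{D\in\operatorname{Pic}X}H^0(X,D)$ be the Cox ring. The torus $T=\operatorname{Hom}(\operatorname{Pic}X,\mathbb G_m)$ acts on $\operatorname{Spec}R$.

Take $p_1,\dots,p_{n+1}$ to be the coordinate points, and write $y_i=y_{E_i}$. Then $R_D$ consists of the expressions $f(x_1,\dots,x_{n+1})\prod y_i^{-m_i}$, where $f$ is a form of degree $d$ with multiplicity at least $m_i$ at $p_i$. Inverting $y_{n+2},\dots,y_s$ removes the conditions at the corresponding points, and the remaining conditions are monomial. Therefore
$$R[(y_{n+2}\cdots y_s)^{-1}]=\mathbb C[y_i,z_i:i\in N][y_{n+2}^{\pm1},\dots,y_s^{\pm1}],\qquad z_i=x_i\prod_{l\in N\setminus\{i\}}y_l^{-1}.$$
Here $z_i$ is the section of the Weyl divisor $\alpha+E_i$.

The variety $X_w$ has the same Cox ring as $X$. So for each $w$ we get an open chart
$$U_w\cong\mathbb A^{2n+2}\times\mathbb G_m^{s-n-1}\subset\operatorname{Spec}R,$$
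defined by $y_{wE_j}\neq0$ for all $j\ge n+2$. We again write $y_i,z_i$ for its coordinates, which have degrees $wE_i$ and $w(\alpha+E_i)$. The chart $U_{ws_0}$ is $U_w$ with $y_i$ and $z_i$ exchanged for $i\in N$. Below, points are closed points of these charts.

Let $\emptyset\ne I\subsetneq N$ and $c=wc_I$. Give a coordinate of degree $D$ the *weight* $D\cdot c$. The $y_i$ with $i\in I$ have weight $1$, and the $z_i$ with $i\in N\setminus I$ have weight $-1$. The other $s$ coordinates have weight $0$, and their degrees form a basis of $c^\perp\cap\operatorname{Pic}X$. Define
$$O_{w,I}\subset Z_{w,I}\subset U_{w,I}\subset U_w$$
as follows. On $U_{w,I}$ the coordinates of weight $0$ are nonzero. On $Z_{w,I}$, in addition, those of weight $-1$ vanish. On $O_{w,I}$ those of weight $1$ vanish as well. Thus $O_{w,I}$ is a single orbit, whose stabiliser is the one-parameter subgroup $c$.

There are Weyl divisors on both sides of $c^\perp$. Hence:

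**(3.1)** A relatively open subset of $c^\perp$ that is contained in the cone spanned by $\mathcal E$ lies in $\Omega$. In particular, every wall is nonempty.

For a point $x$, let $\omega(x)$ be the convex cone spanned by the degrees of the homogeneous elements of $R$ that do not vanish at $x$. Put $\mathcal E(x)=\{E\in\mathcal E:y_E(x)\ne0\}$, and let $\omega_0(x)\subset\omega(x)$ be the cone spanned by $\mathcal E(x)$. Define the open set
$$V=\Big\{x\in\bigcup_wU_w:\ \omega(x)\cap\Omega\neq\emptyset\Big\}.$$

Let $x\in U_w$. If $y_i=z_i=0$ at $x$ for some $i\in N$, then $\omega(x)\subset w(h-e_i)^\perp$. If all the $z_i$ vanish, then $\omega(x)\subset(wh)^\perp$. If all the $y_i$ with $i\in N$ vanish, then $\omega(x)\subset(ws_0h)^\perp$. In these cases $x\notin V$, by Lemma 2.1. Two cases remain.

- The point $x$ lies in some $O_{w,I}$. Then $x\in V$ by (3.1).
- The degrees of the coordinates not vanishing at $x$ contain a basis of $\operatorname{Pic}X$. Then $x\in V$, and $x$ has an invariant neighbourhood isomorphic to $T\times\mathbb A^n$.

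**Lemma 3.1.** *For $x\in V$, the set $\mathcal E(x)$ is full.*

*Proof.* Since $V$ is smooth, the order of vanishing $\operatorname{ord}_x$ is a valuation on the fraction field of $R$. Let $j\ge n+2$, and suppose that $uE_i\in\mathcal E(x)$ for $i>j$. Apply Lemma 2.2 with $\mathcal M=\mathcal E$ and $\phi(E)=\operatorname{ord}_xy_E$ to obtain $w$ and $\gamma$.

Every monomial of degree $D$ in the coordinate ring of $U_w$ has order at least $D\cdot\gamma$. Hence so does every element of $R_D$. Some homogeneous element of degree $D\in\Omega$ has order $0$, so $D\cdot\gamma\le0$. By Lemma 2.1, $\gamma=0$. Therefore $wE_j\in\mathcal E(x)\cap u\mathcal E_j$. ∎

**Proposition 3.2.** *For $x\in V$ and $D\in\Omega$, the following are equivalent:*

*(i) $D\in\omega_0(x)$;*

*(ii) $D\in\omega(x)$;*

*(iii) $D\cdot wc_I\ge0$ whenever $x\in Z_{w,I}$.*

*Proof.* Clearly (i) implies (ii). On $Z_{w,I}$ every monomial of negative weight vanishes, so (ii) implies (iii).

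We next show that (iii) implies $D\in\overline{\omega_0(x)}$. Suppose that $D\notin\overline{\omega_0(x)}$. This cone lies in $\overline{\mathrm{Eff}}(X)$, so its dual has nonempty interior. Hence there is an integral curve class $\xi$ that is nonnegative on $\mathcal E(x)$ and has $D\cdot\xi<0$.

Apply Lemma 2.2 with $\mathcal M=\mathcal E(x)$, $\phi(E)=E\cdot\xi$, $u=1$ and $j=s$. We obtain $w$ and $\gamma$ with $x\in U_w$. The class $\xi_0=\xi-\gamma$ vanishes on $wE_j$ for $j\ge n+2$, and it is nonnegative on the degrees of the coordinates that do not vanish at $x$. Replacing $w$ by $ws_0$ if necessary, we may assume that $a=-w\alpha\cdot\xi_0\ge0$.

Put $I=\{i\in N:z_i(x)\ne0\}$, which is nonempty. Let $b_i=w(\alpha+E_i)\cdot\xi_0$ for $i\in I$, and $b_i=wE_i\cdot\xi_0$ for $i\in N\setminus I$. Since $y_i(x)\neq0$ for $i\in N\setminus I$, all the $b_i$ are nonnegative. We have
$$\xi=\gamma+a\,wc_I+\sum_{i\in N}b_i\,w(h-e_i). \tag{3.2}$$
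To check this, evaluate both sides on the basis consisting of $w\alpha$, the $w(\alpha+E_i)$ with $i\in I$, and the $wE_i$ with $i\notin I$.

By Lemma 2.1, $D\cdot wc_I<0$. In particular $I\neq N$, since $c_N=s_0h$. Thus $x\in Z_{w,I}$, and (iii) fails.

It remains to remove the closure. First let $x\in O_{w,I}$ and $c=wc_I$. If $x\in Z_{w',I'}$, comparing stabilisers gives $w'c_{I'}=\pm c$. So $\overline{\omega_0(x)}\subset c^\perp$ contains the relatively open set $c^\perp\cap\Omega$. By convexity, $\omega_0(x)$ contains it too.

Now let $x$ be arbitrary and assume (iii). If one of the inequalities is an equality, then $D\in\omega_0(x_0)$ for $x_0$ in the corresponding orbit $O_{w,I}$. Since $x_0\in\overline{Tx}$, we have $\omega_0(x_0)\subset\omega_0(x)$. If all the inequalities are strict, they hold in a neighbourhood of $D$ by local finiteness. Then $D$ is interior to $\overline{\omega_0(x)}$, so it lies in $\omega_0(x)$. ∎

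The computation (3.2) also applies with $\mathcal M=\mathcal E$ and $I=N$. It writes every integral class that is nonnegative on $\mathcal E$ as a nonnegative combination of the classes in Lemma 2.1. Hence
$$\overline\Omega=\{D:\ D\cdot wh\ge0,\ D\cdot w(h-e_1)\ge0,\ D\cdot wF_j\ge0\ \text{ for all }w,j\}. \tag{3.3}$$

**Lemma 3.3.** *If $x\in O_{w,I}$ and $c=wc_I$, then $\mathcal E(x)=\mathcal E\cap c^\perp$. The sets $O_{w,I}$ and $Z_{w,I}$ depend only on $c$.*

*Proof.* Clearly $\mathcal E(x)\subset c^\perp$. Conversely, let $E=uE_s\in c^\perp$. Take an integral class $D\in c^\perp\cap\Omega$. After adding a large multiple of $E$, we may assume that $D\cdot ue_s<0$. Then $y_E$ divides every section of every positive multiple of $D$. By Proposition 3.2, one of these sections is nonzero at $x$. So $E\in\mathcal E(x)$.

If $w'c_{I'}=c$, it follows that $x\in O_{w',I'}$. Finally, $Z_{w,I}$ is the set of $x\in V$ such that $\lim_{\tau\to0}c(\tau)x$ exists and lies in this orbit. ∎

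We write $O_c=O_{-c}$ and $Z_c$ for these sets. In $U_{w,I}$, the set $Z_{-c}$ is defined by the vanishing of the coordinates of weight $1$.

## 4. Proof of Theorem A

The complement $V^\circ$ of all the $O_c$ in $V$ is covered by invariant open sets $T\times\mathbb A^n$. So $\mathcal Y=V^\circ/T$ is a smooth irreducible scheme, which is not separated. Each $D\in\operatorname{Pic}X$ defines a line bundle on $\mathcal Y$. For $c\in\mathcal W_r$, put
$$\mathbb P_c=(Z_c\setminus O_c)/T\subset\mathcal Y .$$
The weights show that $\mathbb P_c$ is a locally closed $\mathbb P^r$ with normal bundle $\mathcal O(-1)^{n-r}$. They also show that $D$ restricts to $\mathcal O(D\cdot c)$ on it.

For rational $D\in\Omega$, let $V(D)\subset V$ be the open set where some section of a positive multiple of $D$ is nonzero. Proposition 3.2 says that
$$V(D)=V\setminus\bigcup_{D\cdot c<0}Z_c. \tag{4.1}$$
If $D$ lies in a chamber $\Sigma$, this set depends only on $\Sigma$ and lies in $V^\circ$. We define the open subscheme $Y_\Sigma=V(D)/T\subset\mathcal Y$.

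**Step 1: $V(D)$ is of finite type.** Let $A\in\Omega$ be a rational ample class. For $0\ne f\in R_{mA}$ the open set $X_f$ is affine, and $R[1/f]=\bigoplus_DH^0(X_f,D)$. So the union of the sets $\operatorname{Spec}R[1/f]$ is the universal torsor over $X$.

At each point of this torsor at most one of $y_1,\dots,y_s$ vanishes. So the torsor is covered by the charts $U_w$ with $w$ a permutation, and it equals $V(A)$. As $T$ acts freely on it, $A$ lies in a chamber. The model of that chamber is $X$.

A point of $V(D)\setminus V(A)$ lies in some $Z_c$ with $A\cdot c<0\le D\cdot c$. By Lemma 2.1 there are finitely many such $c$. Hence $V(D)$ lies in finitely many charts.

**Step 2: quasi-projective quotients.** Let $x\in V(D)$. If $x\in Z_c$ for some $c$ with $D\cdot c=0$, replace $x$ by a point of $O_c$. Every invariant open neighbourhood of the new point contains the old one. By Proposition 3.2 and local finiteness, $D$ now lies in the relative interior of $\omega(x)$.

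Choose a chart $U_w$ containing $x$, and let $g$ be the product of the coordinates that do not vanish at $x$. Then $mD-\deg g\in\omega(x)$ for large $m$. So some section $f$ of a multiple of $D$ is divisible by $g$ and is nonzero at $x$. In particular $\operatorname{Spec}R[1/f]\subset U_w\cap V(D)$.

Finitely many such affine sets cover $V(D)$. Their quotients form an open subscheme $Y_D$ of $\operatorname{Proj}\bigoplus_mR_{mD}$. It is a quasi-projective good quotient of $V(D)$. If $D\in\Sigma$, the action is free, so $Y_D=Y_\Sigma$ and $D$ is ample on it.

**Step 3: wall-crossing.** Let $D$ be a rational point on exactly one wall, that of $c=wc_I\in\mathcal W_r$. Let $\Sigma_\pm$ be the adjacent chambers, with $\pm c>0$ on $\Sigma_\pm$. By (4.1), $Y_{\Sigma_\pm}=(V(D)\setminus Z_{\mp c})/T$. So there are morphisms $Y_{\Sigma_\pm}\to Y_D$, and they are isomorphisms away from the image $o$ of $O_c$.

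Choose $f$ as in Step 2 for a point of $O_c$. Then $\operatorname{Spec}R[1/f]\subset U_{w,I}$, and $\deg f$ is the degree of a unit on $U_{w,I}$. Thus $\operatorname{Spec}R[1/f]$ is the full preimage of a neighbourhood of the vertex in
$$U_{w,I}/\!/T=(\mathbb A^{r+1}\times\mathbb A^{n-r})/\!/\mathbb G_m,$$
where the weights are $1$ and $-1$. Near $o$, our two morphisms are therefore the two standard resolutions of the cone over $\mathbb P^r\times\mathbb P^{n-1-r}$.

Both morphisms are proper and surjective. The map $Y_{\Sigma_+}\dashrightarrow Y_{\Sigma_-}$ is the standard flip that replaces $\mathbb P_c$ by $\mathbb P_{-c}$. This proves (2). It also shows that $Y_{\Sigma_+}$ is proper if and only if $Y_{\Sigma_-}$ is.

**Step 4: proof of (1).** A general segment from the chamber of $A$ to $\Sigma$ crosses finitely many walls, one at a time. Since $X$ is proper, $Y_\Sigma$ is projective.

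Orient each crossed class $c$ so that $A\cdot c>0$. Since $A$ is nonnegative on $W\cdot e_1=-\mathcal W_0$, no step is a blow-up. So $X\dashrightarrow Y_\Sigma$ is a birational contraction. Moreover,
$$\Sigma\text{ is small}\iff\text{every class of }\mathcal W_{n-1}\text{ is positive on }\Sigma. \tag{4.2}$$

Let $D\in\overline\Sigma\cap\Omega$ be rational. At each step $D\cdot c\le0$. On the common blow-up, the pullback of $D$ from the source is the pullback from the target plus $-D\cdot c$ times the exceptional divisor. So the section ring is preserved. By (4.1), $V(D)$ contains the preimage of $Y_\Sigma$, so $D$ is semiample on $Y_\Sigma$.

**Proof of (3).** Movable classes are nonnegative on $W\cdot(h-e_1)$ and $W\cdot e_1$. Conversely, let $D$ be nonnegative on these orbits and on $F$. We have $wh=w(h-e_1)+we_1$ and $wF_j=F+\sum_{i>j}we_i$. So $D\in\overline\Omega$ by (3.3). By (4.2), each $D+\varepsilon A$ with $\varepsilon>0$ lies in the closure of a small chamber. Hence $D\in\overline{\mathrm{Mov}}(X)$.

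We also have $q(D^\#,E^\#)\ge0$ for all $E\in\mathcal E$. Since $D\in\overline\Omega$, this gives
$$q(D^\#)\ge0\qquad\text{for all }D\in\overline{\mathrm{Mov}}(X)\cap F^+. \tag{4.3}$$

Suppose that every neighbourhood of $D$ meets infinitely many hyperplanes $c^\perp$ with $c\in\mathcal W$. Then $D$ vanishes on a limit direction $\eta$ of $\mathcal W$. By (L), $D^\#\in\mathbb R\eta$, and (2.2) gives $D\cdot F=0$. So if $D\cdot F>0$, the classes $D+\varepsilon A$ lie in one small chamber for all small $\varepsilon>0$. Then $D$ is nef on its model.

**Proof of (4).** Let $D$ span such a ray. If $D\cdot we_1<0$ for some $w$, then $D+(D\cdot we_1)wE_1$ is pseudoeffective. Extremality makes $D$ proportional to $wE_1$.

Otherwise $D\in\overline\Omega$ by (3). The cone $\overline\Omega$ contains no line, so it is spanned by $\mathcal E$ and the limit directions of $\mathcal E$. These limit directions lie in $F^\perp$, because $E\cdot F=1$ on $\mathcal E$. Since $D$ is extremal and $D\cdot F>0$, it is proportional to a Weyl divisor. ∎

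## 5. Intersections of the $\mathbb P_c$

### Points on an elliptic curve

Let $\Gamma$ be a complex elliptic curve. Identify each $\operatorname{Pic}^d\Gamma$ with $\Gamma$ by summation. Choose $\mathbb Z$-linearly independent elements $\lambda,p_1,\dots,p_s\in\Gamma$. Let $\Lambda$ be the line bundle of degree $n+1$ with sum $\lambda$. It embeds $\Gamma$ in the space $\mathbb P^n$ of lines in $H^1(\Lambda^{-1})$. We call the resulting points $p_i\in\mathbb P^n$ an *elliptic configuration*. Any $n+1$ of them are independent, since their sum is not $\lambda$.

The bundle $M=\Lambda^{-1}(p_1+\dots+p_{n+1})$ has degree $0$ and nonzero sum $\nu=\sum_{i\in N}p_i-\lambda$. So it has no cohomology, and
$$H^1(\Lambda^{-1})\cong\bigoplus_{i\in N}M|_{p_i}.$$
In this decomposition the $p_i$ with $i\in N$ are the coordinate points.

The span $\langle Q\rangle$ of an effective divisor $Q$ on $\Gamma$ is given by the kernel of $H^1(\Lambda^{-1})\to H^1(\Lambda^{-1}(Q))$. If $Q$ avoids $p_1,\dots,p_{n+1}$, this kernel is
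$$\{(g(p_1),\dots,g(p_{n+1})):\ g\in H^0(M(Q))\}. \tag{5.1}$$

The standard Cremona transformation inverts the coordinates. Its target is the projective space attached in the same way to $\Lambda'=\Lambda\otimes M^2$, for which $M'=M^{-1}$. In (5.1) it replaces $g$ by $1/g$.

For $Q=p_j$ with $j\ge n+2$, the rational section $g$ has its pole at $p_j$ and its zero at $p_j+\nu$. So the transformed configuration has the data
$$(\lambda+2\nu;\ p_1,\dots,p_{n+1},\ p_{n+2}+\nu,\dots,p_s+\nu).$$
This substitution is an integral linear involution, so it preserves independence. Hence elliptic configurations are Cremona general, and all their transforms are elliptic.

For a line bundle $L$ with $2\le\deg L\le n$, put $S(L)=\bigcup_{Q\in|L|}\langle Q\rangle$. This irreducible variety contains $\Gamma$, so it lies in no hyperplane. By (5.1), its general point has coordinates $\tau(p_i)/\sigma(p_i)$, with $\sigma\in H^0(L)$ and $\tau\in H^0(L\otimes M)$ general. Therefore the Cremona transformation takes $S(L)$ to the variety $S(L\otimes M)$ of the new configuration.

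For $c\in\mathcal W_r$ with $r\ge1$, and $t$ as in (2.1), put
$$L_c=\mathcal O_\Gamma\Big(\sum\mu_ip_i\Big)\otimes\Lambda^{-t}.$$
This bundle has degree $r+1$. By independence, it determines $c$.

Let $a=\alpha\cdot c$, and form $L'_{s_0c}$ from the transformed data. Its sum exceeds the sum of $L_c$ by
$$\Big(a+\sum_{j\notin N}\mu_j-2(t+a)\Big)\nu=\Big(\sum_{i=1}^s\mu_i-\delta-2t\Big)\nu=\nu .$$
Thus $L'_{s_0c}=L_c\otimes M$.

For each $w$, the locus in $U_w\cap V$ where all the $y_i$ are nonzero gives an open subset $\mathbb P^n_w\subset\mathcal Y$, with homogeneous coordinates $z_i/y_i$. These spaces are related to one another by relabellings and standard Cremona transformations. We have therefore proved:

**(5.2)** There is an irreducible closed subset $\mathcal S_c\subset\mathcal Y$ whose intersection with each $\mathbb P^n_w$ is the variety $S(L_{w^{-1}c})$ of the corresponding elliptic configuration.

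**Proposition 5.1.** *For an elliptic configuration, let $c\in\mathcal W_r$ and $c'\in\mathcal W_{r'}$ be distinct. If $\mathbb P_c\cap\mathbb P_{c'}\neq\emptyset$, then $r+r'\ge n$.*

*Proof.* Let $x$ be a common point. Since $\mathbb P_c\cap\mathbb P_{-c}=\emptyset$, we have $c'\neq-c$. By Proposition 3.2, $\omega(x)$ contains the walls of both $c$ and $c'$, and both classes are nonnegative on $\omega(x)$. Hence:

**(5.3)** Each of $c,c'$ is positive at a general point of the wall of the other.

Assume that $r\le r'$ and $r+r'\le n-1$.

*Case $r=0$.* We may take $c=-e_1$. Then $y_1(x)\neq0$. The projection $\pi(D)=D+(D\cdot e_1)E_1$ onto $c^\perp$ maps the cone spanned by $\mathcal E$ into itself. By (3.1), $\pi(\Omega)\subset c^\perp\cap\Omega\subset\omega(x)$.

Since $D=\pi(D)+(D\cdot c)E_1$, the cone $\omega(x)$ contains every $D\in\Omega$ with $D\cdot c\ge0$. By (5.3), it contains a neighbourhood of a point of $c'^\perp$. This is impossible, because $c'\ge0$ on $\omega(x)$.

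*Case $r\ge1$.* In a chart where $c=c_I$, we have $L_c=\mathcal O(\sum_{i\in I}p_i)$. The general point of $\mathbb P_c$ lies in the span of these $p_i$. So $\mathbb P_c\subset\mathcal S_c$, and in particular $x\in\mathcal S_c$.

Now pass to a chart where $c'=c_J$, and use its basis and its elliptic data. Consider the linear equations
$$z_i\,\sigma(p_i)=y_i\,\tau(p_i)\quad(i\in N),\qquad(\sigma,\tau)\in H^0(L_c)\oplus H^0(L_c\otimes M).$$
Having a nonzero solution is a closed $T$-invariant condition on $(y,z)$. By (5.2) it holds at the general point of $\mathcal S_c$, so it holds at $x$.

At $x$ we have $z_i=0\ne y_i$ for $i\in N\setminus J$, and $z_i\ne0$ for $i\in J$. Thus $\tau$ vanishes at the $n-r'\ge r+1$ points $p_i$ with $i\in N\setminus J$. There are two possibilities.

- If $\tau\ne0$, these points form its whole divisor of zeros. Then $L_c=\Lambda(-\sum_{i\in J}p_i)=L_{-c'}$.
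- If $\tau=0$, then $\sigma\ne0$ vanishes at the $r'+1\ge r+1$ points $p_i$ with $i\in J$. Then $L_c=\mathcal O(\sum_{i\in J}p_i)=L_{c'}$.

So $c=\pm c'$, a contradiction. ∎

### The dimension count

**Proposition 5.2.** *Under the hypotheses of Proposition 5.1,*
$$\dim(\mathbb P_c\cap\mathbb P_{c'})\le r+r'-n .$$

*Proof.* Take a general segment from the wall of $c$ to the wall of $c'$, and extend it slightly at the end. It meets walls one at a time. Orient their classes $c_0,\dots,c_\ell$ so that they decrease along the segment. By (5.3), $c_0=-c$ and $c_\ell=c'$.

Let $Y_l\subset\mathcal Y$ be the model just after the $l$-th wall. Put
$$P_l=\mathbb P_{c_l},\qquad Q_l=\mathbb P_{-c_l},\qquad q_l=\dim Q_l=n-1-\dim P_l .$$
For $l\ge1$ we have $P_l\subset Y_{l-1}$, $Q_l\subset Y_l$ and $Y_{l-1}\setminus P_l=Y_l\setminus Q_l$. Proposition 5.1 says:
$$\text{if } i<j\text{ and }Q_i\cap P_j\neq\emptyset,\text{ then } q_i>q_j. \tag{5.4}$$

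We prove by induction on $j-i$ that every irreducible component $B$ of $Q_i\cap P_j$ has dimension $b\le q_i-q_j-1$. The case $(i,j)=(0,\ell)$ is the proposition. For $b=0$ the claim is (5.4), so assume that $b\ge1$.

By convexity of the cones $\omega(x)$, we have $B\subset Y_l$ for $i\le l<j$. Let $\overline B$ be the closure of $B$ in $\mathcal Y$. It is disjoint from the open set $Y_j$. Call $l\in\{i+1,\dots,j\}$ *active* if $\overline B$ meets $P_l$. The index $j$ is active. If $l$ is not active, the projective varieties $\overline B\cap Y_{l-1}$ and $\overline B\cap Y_l$ coincide.

Let $l<j$ be active. On the common blow-up of $Y_{l-1}$ and $Y_l$, the closure of $B$ meets the exceptional divisor $P_l\times Q_l$ in a nonempty set of dimension $b-1$. Hence $\overline B\cap Q_l\neq\emptyset$, and
$$b-1\le\dim(\overline B\cap P_l)+\dim(\overline B\cap Q_l). \tag{5.5}$$
A point of $\overline B\cap Q_l$ lies in $Y_l$ but not in $Y_j$. So it lies in $P_{l'}$ for some active $l'>l$. By (5.4) and descending induction, $q_l\ge q_j$ for every active $l$.

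Let $l$ now be the smallest active index. Then $\overline B\cap Y_{l-1}=\overline B\cap Y_i\subset Q_i$. If $l=j$, this positive-dimensional projective variety also lies in $P_j$. The class of a curve in it would be a positive multiple of both $-c_i$ and $c_j$. This is impossible, since the two walls are distinct.

So $l<j$. The induction hypothesis gives
$$\dim(\overline B\cap P_l)\le\dim(Q_i\cap P_l)\le q_i-q_l-1$$
and
$$\dim(\overline B\cap Q_l)\le\max_{l'>l\text{ active}}(q_l-q_{l'}-1)\le q_l-q_j-1 .$$
By (5.5), $b\le q_i-q_j-1$. ∎

### Very general points

**Proposition 5.3.** *For very general points, the following holds for every chamber $\Sigma$ and every $c\in\mathcal W$ positive on $\Sigma$. The closed set $\mathbb P_c\setminus Y_\Sigma$ is a proper subset of $\mathbb P_c$. If $\Sigma$ is small, this set is empty or has codimension at least $2$.*

*Proof.* First take an elliptic configuration $p^0$. By (4.1), the set in question is the union of the sets $\mathbb P_c\cap\mathbb P_{c'}$, where $c'\in\mathcal W_{r'}$ is negative on $\Sigma$. By (5.3) and local finiteness, only finitely many of these are nonempty. By Proposition 5.2, each has codimension at least $n-r'\ge1$. If $\Sigma$ is small, then $r'\le n-2$ by (4.2). So the statement holds for $p^0$.

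There are countably many pairs $(c,\Sigma)$, so it suffices to treat one pair. The group $W$ acts birationally on the space of configurations, so we may assume that $c=c_I$. Keep $p_1,\dots,p_{n+1}$ at the coordinate points. Then $\mathbb P_c$ is a fixed projective space with coordinates $y_i$, $i\in I$.

Fix a rational $D\in\Sigma$. By Proposition 3.2, for $p^0$ the set $\mathbb P_c\setminus Y_\Sigma$ is the common zero set of finitely many monomials in the $y_E$, whose degrees are positive multiples of $D$.

For each $E$ involved, $H^0(X,E)$ is the kernel of a matrix that depends regularly on the configuration. This kernel has dimension $1$ at $p^0$ and at very general configurations. So $y_E$ can be chosen to vary regularly in a Zariski neighbourhood of $p^0$.

The common zero set of our monomials in $\mathbb P_c$ has upper semicontinuous dimension on this neighbourhood. For every Cremona general configuration in the neighbourhood, that zero set contains $\mathbb P_c\setminus Y_\Sigma$. The statement follows. ∎

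## 6. Proof of Theorem B

**(1)** Let $c\in\mathcal W_r(Y)$. By (4.2), $r\ge1$. Let $\Pi_c$ be the closure in $Y$ of $\mathbb P_c\cap Y$. By Proposition 5.3, a general line of $\mathbb P_c$ lies entirely in the open subset $Y$ of $\mathcal Y$. These lines sweep out a dense subset of $\Pi_c$. They have class $c$ and the stated normal bundle.

**(2)** By (4.1), $\mathbb B(D)$ is the union of the sets $\mathbb P_c\cap Y$ with $D\cdot c<0$. Such a set is empty unless $c\in\mathcal W(Y)$. So the union is finite, by Lemma 2.1. Since $\mathbb B(D)$ is closed, we may replace each set by $\Pi_c$.

If $D\cdot c\ge0$, choose a chamber $\Sigma'$ on which $c$ is positive and whose closure contains $D$. By Proposition 5.3, the general point of $\mathbb P_c$ lies in $Y\cap Y_{\Sigma'}$. By (4.1), it is not in $\mathbb B(D)$.

In particular, distinct chambers have distinct stable base loci on $Y$, since some wall separates them.

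**(3)** Let $\mathcal P$ be the cone cut out by the listed classes. The classes $w(h-e_1)$ lie in $\mathcal C_0(Y)$ by [BDPP]. Together with (1), this gives
$$\mathcal D_k(Y)\cap F^+\subset\mathcal C_k(Y)^\vee\cap F^+\subset\mathcal P .$$

Let $D\in\mathcal P$. Since $k\ge1$, the listed classes include $\mathcal W_{n-1}(Y)=W\cdot e_1$. So $D\in\overline\Omega$ by Theorem A(3). The open set $D+\Sigma$ therefore lies in $\Omega$, and it has $D$ in its closure. By (2), each of its rational points has a stable base locus of dimension less than $n-k$. Hence $D\in\mathcal D_k(Y)$. ∎

We record a consequence of (1). An irreducible curve inside $E_i$ has class a multiple of $e_i$, and the classes in $\mathcal W$ are primitive. Hence:

**(6.1)** If $c\in\mathcal W(X)$ is none of the $e_i$, then the curves of (1) lie in no $E_i$. So $\delta>0$ and all $\mu_i\ge0$.

**Remark 6.1.** The varieties $\Pi_c\subset X$ are the Weyl planes of [BDPS2]. To see this, let $c\in\mathcal W(X)$ be none of the $e_i$, and order the indices so that $\mu_1\ge\dots\ge\mu_s\ge0$. If $\mu_j=0$ for all $j\ge n+2$, then $O_c\subset U_1$ by Lemma 3.3, so $c=c_I$.

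Otherwise $\alpha\cdot c<0$. If not, $c$ would be a nonnegative combination of $h$, the $h-e_i$ and the $F_j$, and its wall would be empty. So $s_0c$ has smaller degree. It lies in $\mathcal W(X)$, since otherwise (6.1) would give $-s_0c=e_{n+2}$, that is, $c=-e_{n+2}$.

By induction, $\Pi_c$ comes from a linear span by Cremona transformations that are isomorphisms at its generic point. The same holds for $E_i$, since $e_1=s_0c_{N\setminus\{1\}}$.

## 7. Proof of Theorem C

If $F\in\mathcal C_k(Y)$, then $\mathcal D_k(Y)\subset\mathcal C_k(Y)^\vee\subset F^+$. In that case Theorem B(3) gives $\mathcal D_k(Y)=\mathcal C_k(Y)^\vee$.

**Lemma 7.1.** *If $s\le(n+1)^2/(n-1)$, then $F$ is nonnegative on effective divisors.*

*Proof.* The hypothesis says that $q(F)\ge0$. If the orbit $W\cdot h$ is finite, its sum is $W$-invariant, so it is a positive multiple of $F$. If the orbit is infinite, it has a limit direction. By (2.2) and (L), this direction is a multiple of $F$. The multiple is positive, because $H$ is nonnegative on the orbit. ∎

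**Proof of (1).** By Lemma 7.1 and Theorem A(3), $\overline{\mathrm{Mov}}(X)\subset\overline\Omega$. So the ample cone of any small $\mathbb Q$-factorial modification $Y$ meets a chamber $\Sigma$, and $Y=Y_\Sigma$. By Lemma 7.1 and [BDPP], $F\in\mathcal C_0(Y)\subset\mathcal C_k(Y)$ for all $k$. ∎

**Proof of (2).** The classes $c_I$ with $I\subset\{1,\dots,s\}$ and $|I|=r+1$ lie in $\mathcal C_{n-r}(X)$. If $\bar c$ is their average, then
$$F=\frac{s}{r+1}\,\bar c+\Big(n+1-\frac{rs}{r+1}\Big)h .$$
The last coefficient is nonnegative by hypothesis. So $F\in\mathcal C_{n-r}(X)$. ∎

**Proof of (3).** The inequalities are necessary, since $e_i$, $h-e_i$ and $c_I$ lie in $\mathcal C_{n-r}(X)$. Conversely, let $D\ne0$ satisfy them. We may assume that $d=1$ and $m_1\ge\dots\ge m_s$. We check the inequalities of Theorem B(3).

Averaging gives $\sum_{i\in N}m_i\le(n+1)r/(r+1)\le n-1$. So $D$ lies in the fundamental chamber of $W$. By the standard property of that chamber [K, Proposition 3.12], $w^{-1}D-D$ is a nonnegative combination of $\alpha$ and the $E_i-E_{i+1}$. These classes are nonnegative on $h-e_1$. Hence
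$$D\cdot w(h-e_1)\ge D\cdot(h-e_1)\ge0.$$

Now let $c\in\mathcal W_\rho(X)$ with $\rho\ge r$. Since $D\cdot e_i\ge0$, we may assume that $c$ is none of the $e_i$. By (6.1), all $\mu_i\ge0$, and $t\ge0$ in (2.1).

We claim that $\mu_i\le t+1$. The point $p_i$ defines a section of $T_{\mathbb P^n}(-1)$ that vanishes only at $p_i$. It lifts to a map
$$\mathcal O_X\Big(H+E_i-\sum_{j\ne i}E_j\Big)\longrightarrow T_X$$
that is nonzero outside the exceptional divisors. Restrict this map to a curve $C$ from Theorem B(1). By (2.1), the source has degree $2\mu_i-2t-1$. By the form of the normal bundle, every line subsheaf of $T_X|_C$ has degree at most $2$. This proves the claim.

Since $n+1\ge2r+2$, it follows that for $0\le b\le r$
$$\sum_{i>b}\mu_i\ \ge\ \rho+1-b+(n+1-b)t\ \ge\ (r+1-b)(2t+1).$$
Put $a_0=0$ and $a_i=1-m_i$. This sequence is nondecreasing, and $a_1+\dots+a_{r+1}\ge1$. Therefore
$$\sum_{i=1}^sa_i\mu_i\ \ge\ \sum_{b=0}^r(a_{b+1}-a_b)\sum_{i>b}\mu_i\ \ge\ (2t+1)(a_1+\dots+a_{r+1})\ \ge\ 2t+1 .$$
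By (2.1), $D\cdot c=\sum a_i\mu_i-(2t+1)\ge0$. ∎

**Proof of (4).** The formula for $\mathcal D_3(X^5_9)$ follows from (2) and (3) with $r=2$. The inequality $D\cdot F\ge0$ is redundant, by the formula in the proof of (2).

Let $k\in\{1,2\}$. By (1) and Theorem B(3), $\mathcal D_k^\vee$ is the closed cone generated by $F$ and a subset $\Xi$ of $W\cdot(h-e_1)\cup\mathcal W_3\cup\mathcal W_4$. On $\Xi$, the class $-K$ has degree $2$ or $4$.

Here $q(F)=0$. By (2.2) and (L), the only possible limit direction of $\Xi\subset\overline{\mathrm{NE}}(X)$ is that of $F$. So the unit vectors of $\Xi\cup\{F\}$ form a compact subset of $\overline{\mathrm{NE}}(X)$, which contains no line. The cone they generate is therefore already closed. It meets $K^\perp$ exactly in $\mathbb R_{\ge0}F$, so this ray is extremal in $\mathcal D_k^\vee$.

If $\mathcal D_k$ were polyhedral, $\mathcal D_k\cap F^\perp$ would be a facet, of dimension $9$. But by (4.3) and (L), every $D\in\mathcal D_k\cap F^\perp$ has $D^\#\in\mathbb RF$. This is a contradiction. ∎

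**Remark 7.2.** Applying Lemma 7.1 to $X^n_j$ shows that $F_j$ is nonnegative on the effective divisors of $X$ whenever $j\le(n+1)^2/(n-1)$. So (3.3) gives $\overline\Omega=\overline{\mathrm{Eff}}(X)$ in the range of Theorem C(1), and in particular for $X^3_8$ and $X^5_9$. With one more point it gives $\overline\Omega=\overline{\mathrm{Eff}}(X)\cap F^+$. For $s=n+4$ this recovers [ACKM, Theorem 1.7(1)].

## References

[ACKM] C. Araujo, A.-M. Castravet, I. Kaur, D. Martinelli, *Blowups, Gale duality, and moduli spaces*, arXiv:2605.27152.

[BH] F. Berchtold, J. Hausen, *GIT equivalence beyond the ample cone*, Michigan Math. J. 54 (2006).

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013), 201–248.

[BDPS1] M. C. Brambilla, O. Dumitrescu, E. Postinghel, L. J. Santana Sánchez, *Duality and polyhedrality of cones for Mori dream spaces*, arXiv:2305.18536.

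[BDPS2] M. C. Brambilla, O. Dumitrescu, E. Postinghel, L. J. Santana Sánchez, *Birational geometry of blowups via Weyl chamber decompositions and actions on curves*, arXiv:2410.18008.

[CT] A.-M. Castravet, J. Tevelev, *Hilbert's 14th problem and Cox rings*, Compos. Math. 142 (2006), 1479–1498.

[C] S. R. Choi, *Duality of the cones of divisors and curves*, Math. Res. Lett. 19 (2012), 403–416.

[ET] M. Eguchi, T. Takenawa, *Elliptic curves and birational representation of Weyl groups*, arXiv:math/0511726.

[HK] Y. Hu, S. Keel, *Mori dream spaces and GIT*, Michigan Math. J. 48 (2000), 331–348.

[K] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[KMNOY] K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta, Y. Yamada, *Point configurations, Cremona transformations and the elliptic difference Painlevé equation*, arXiv:nlin/0411003.

[M] S. Mukai, *Geometric realization of T-shaped root systems and counterexamples to Hilbert's fourteenth problem*, Encyclopaedia Math. Sci. 132, Springer, 2004, 123–129.

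[N] M. Nagata, *On rational surfaces, II*, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 33 (1960).

[P] S. Payne, *Stable base loci, movable curves, and small modifications, for toric varieties*, Math. Z. 253 (2006), 421–431.

[SX] I. Stenger, Z. Xie, *Cones of divisors on $\mathbb P^3$ blown up at eight very general points*, arXiv:2303.12005.

[T] M. Thaddeus, *Geometric invariant theory and flips*, J. Amer. Math. Soc. 9 (1996), 691–723.
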